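# Füredi's constant in the Zarankiewicz problem is not optimal

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1996 Füredi proved that $\mathrm{ex}(n,K_{s,t})\le(\frac12+o(1))(t-s+1)^{1/s}n^{2-1/s}$ for fixed $t\ge s\ge2$. We show that this bound is not sharp for any $s\ge4$ and $t\ge s+2$. We replace $t-s+1$ by the smallest zero of a Laguerre polynomial. For fixed $s\ge 4$ this saves a term of order $\sqrt t$, and when $t\le 2s$ and $t-s$ is large it saves a factor of about $2$. The same constants improve Nikiforov's spectral bound. Our edge bound holds as soon as $n$ exceeds a fixed power of $t$, and in that range the order $\sqrt t$ of the saving is best possible.

## 1. Introduction

Call a list $A_1,\dots,A_m$ of sets *$(s,t)$-free* if any $s$ of them, with distinct indices, have at most $t-1$ common elements. The Zarankiewicz number $z(m,n;s,t)$ is the maximum of $\sum_i|A_i|$ over all $(s,t)$-free lists of $m$ subsets of an $n$-set. The neighbourhoods in a $K_{s,t}$-free graph form such a list, so $2\,\mathrm{ex}(n,K_{s,t})\le z(n,n;s,t)$. For $t\ge s\ge2$ put
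$$\Lambda(s,t)=\limsup_{n\to\infty}\left(\frac{z(n,n;s,t)}{n^{2-1/s}}\right)^{s}.$$
Thus $\mathrm{ex}(n,K_{s,t})\le\big(\tfrac12\Lambda(s,t)^{1/s}+o(1)\big)n^{2-1/s}$.

### Previous results

Kővári, Sós and Turán [13] proved
$$z(m,n;s,t)\le (t-1)^{1/s}mn^{1-1/s}+(s-1)n, \tag{1}$$
which gives $\Lambda(s,t)\le t-1$. Füredi [11] improved this to
$$\Lambda(s,t)\le t-s+1. \tag{2}$$
Equality holds in (2) for $s=2$ (see [12]) and for $s=t=3$, by Brown's construction [3]. These are the only cases in which $\Lambda$ is known. It is known to be positive for $t>(s-1)!$ [1] and for $t\ge 9^{s+o(s)}$ [5].

Nikiforov [18] sharpened the lower-order terms in Füredi's theorem and proved a spectral version with the same constant. The constant $t-s+1$ also appears in recent bounds for linear hypergraphs by Fang and Gao [10], for tripartite graphs by Tang and Zhao [20], and for the number of $K_{s,t}$-free graphs by Yang [21]. Other recent upper bounds on Zarankiewicz numbers concern small or very unbalanced parameters [7], or dense graphs with $s=t$ growing [17].

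To my knowledge, (2) has remained the best bound for every fixed pair $(s,t)$, and it was open whether it is always an equality. We show that it is not.

### New results

Write $(x)_i=x(x-1)\cdots(x-i+1)$. The monic Charlier polynomials are
$$C_j(x;\lambda)=\sum_{i=0}^j\binom ji(x)_i(-\lambda)^{j-i}.$$
For integers $T\ge\ell\ge1$, the polynomial $y\mapsto C_\ell(T;y)$ is $\ell!$ times the Laguerre polynomial $L_\ell^{(T-\ell)}(y)$. It therefore has $\ell$ distinct positive zeros [19]. Let $\xi_\ell(T)$ be the smallest. The mean of the zeros is $T$, so $\xi_\ell(T)\le T$. For example,
$$\xi_1(T)=T,\qquad \xi_2(T)=T-\sqrt T.$$

**Theorem 1.** *For each $s\ge2$ there is $c=c(s)$ with the following property. Let $t\ge s$ and $1\le\ell\le s/2$ be integers, let $0<\delta\le1$, and put $\xi=\xi_\ell(t-s+2\ell-1)$. Then for all $n\ge(t/\delta)^c$,*
$$2\,\mathrm{ex}(n,K_{s,t})\le z(n,n;s,t)\le(\xi+\delta)^{1/s}n^{2-1/s}.$$
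*In particular, $\Lambda(s,t)\le\xi$.*

The case $\ell=1$ gives (2). Larger $\ell$, together with a refinement for small $t$, gives the following.

**Corollary 2.** *Let $t\ge s\ge4$.*

*(a) $\Lambda(s,t)\le t-s+3-\sqrt{t-s+3}$. Hence (2) is strict whenever $t\ge s+2$.*

*(b) $\Lambda(s,t)\le t-h\sqrt t+O_s(1)$, where $h\ge 1$ is the largest zero of the probabilists' Hermite polynomial $\mathrm{He}_{\lfloor s/2\rfloor}$.*

*(c) With absolute implied constants,*
$$\Lambda(s,t)\le\tfrac12(t-s)+O\big((t-s)^{1/3}\big)\qquad\text{if } s+2\le t\le2s,$$
$$\Lambda(s,t)\le\big(\sqrt t-\sqrt{s/2}+O(s^{-1/6})\big)^2\qquad\text{if } t\ge2s.$$

*(d) $\Lambda(4,6)\le2.66$ and $\Lambda(4,7)\le3.52$.*

Here are some values. In all columns but the first, $n^{2-1/s}$ is known to be the correct order of magnitude.

| $(s,t)$ | $(4,6)$ | $(4,7)$ | $(4,10)$ | $(5,25)$ | $(6,121)$ |
|---|---|---|---|---|---|
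| Füredi's bound on $\Lambda$ | 3 | 4 | 7 | 21 | 116 |
| New bound | 2.66 | 3.52 | 6 | 18.21 | 101.4 |

An unbalanced version is Theorem 5 below. Spectral and Ramsey versions are in Corollary 7.

In the range covered by Theorem 1, the order of the saving cannot be improved.

**Theorem 3.** *For every $s\ge4$ and $c>0$ there is a constant $C$ such that, for a sequence of pairs $(n,t)$ with $t\to\infty$ and $n\ge t^c$,*
$$\tfrac12\big(t-C\sqrt t\big)^{1/s}n^{2-1/s}\le\mathrm{ex}(n,K_{s,t})\le\tfrac12\big(t-\tfrac12\sqrt t\big)^{1/s}n^{2-1/s}.$$

We do not determine $\Lambda(s,t)$ for any new fixed pair. Whether (2) is sharp remains open for $s=3<t$, and for $s\ge4$ with $t\in\{s,s+1\}$.

### Method

The starting point is the neighbourhood recursion in Fang and Gao [10, Lemma 3.2], which goes back to Füredi and Nikiforov. One restricts to the neighbourhood of a vertex, applies an inductive bound there, and closes the estimate with Cauchy–Schwarz. In [10] each step lowers $t$, and the recursion ends with the counting argument behind (1).

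We run the recursion on the other side, so that it lowers $s$. It ends at $s=2$ with a constant-weight code having about $n$ words but length only about $n^{2/s}$. For so large a code, Delsarte's inequalities [8] of degree up to $s-1$ have negligible diagonal terms. We prove the form of these inequalities that we need. We then apply them to Christoffel–Darboux polynomials, as McEliece, Rodemich, Rumsey and Welch [16] and Levenshtein [15] did for codes.

## 2. Polynomials

The Charlier polynomials have generating function
$$G(w)=\sum_{j\ge0}C_j(x;\lambda)\frac{w^j}{j!}=(1+w)^xe^{-\lambda w}. \tag{3}$$
The identity $(1+w)G'=(x-\lambda-\lambda w)G$ gives, with $C_{-1}=0$,
$$xC_j=C_{j+1}+(j+\lambda)C_j+j\lambda C_{j-1}. \tag{4}$$
Also $G(v)G(w)=G(v+w+vw)e^{\lambda vw}$. Comparing coefficients shows that, for $\lambda>0$,
$$\text{each product }C_iC_j\text{ is a nonnegative linear combination of }C_0,C_1,\dots \tag{5}$$

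Let $f\mapsto\hat f$ be the linear map on real polynomials that sends $(x)_i$ to $y^i$. It sends $C_j(x;\mu)$ to $(y-\mu)^j$. Hence
$$f(x)=\sum_j\beta_jC_j(x;\mu)\quad\Longleftrightarrow\quad\hat f(y)=\sum_j\beta_j(y-\mu)^j. \tag{6}$$

**Definition.** A number $\lambda>0$ is *$(k,T)$-admissible* if there is a nonzero real polynomial $f$ of degree at most $k$ such that

1. $f(x)\le0$ for $x=0,1,\dots,T$, and
2. $f(x)=\sum_j\alpha_jC_j(x;\lambda)$ with all $\alpha_j\ge0$.

By (6), the second condition says that all Taylor coefficients of $\hat f$ at $\lambda$ are nonnegative.

**Lemma 4.** *For integers $T\ge\ell\ge1$ and $j\ge0$, the number $\xi=\xi_\ell(T)$ is $(2\ell-1+j,\;T+j)$-admissible.*

*Proof.* We have $\partial_yC_i(T;y)=-iC_{i-1}(T;y)$. By Rolle's theorem, all zeros of $C_i(T;\cdot)$ exceed $\xi$ when $i<\ell$. Since $C_i(T;0)=(T)_i>0$, it follows that
$$C_i(T;\xi)>0\quad(0\le i<\ell),\qquad C_\ell(T;\xi)=0. \tag{7}$$

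Write $C_i(x)=C_i(x;\xi)$ and define
$$K(x)=\sum_{i=0}^{\ell-1}\frac{C_i(T)C_i(x)}{i!\,\xi^i},\qquad W_i=\frac{C_{i+1}(x)C_i(T)-C_i(x)C_{i+1}(T)}{i!\,\xi^i},$$
with $W_{-1}=0$. By (4), multiplying the $i$th term of $K$ by $x-T$ gives $W_i-W_{i-1}$. Therefore
$$(x-T)K(x)=W_{\ell-1}=\frac{C_{\ell-1}(T)}{(\ell-1)!\,\xi^{\ell-1}}\,C_\ell(x).$$

Put $f(x)=(x-T)K(x)^2$. This polynomial has degree $2\ell-1$ and is nonpositive for $x\le T$. It is a positive multiple of $C_\ell K$, so by (5) and (7) it is a nonnegative combination of the $C_i$. This proves the case $j=0$.

In general, take $g(x)=(x)_jf(x-j)$. It vanishes at $0,\dots,j-1$ and is nonpositive at $j,\dots,T+j$. Since $(x)_j(x-j)_i=(x)_{i+j}$, we have $\hat g(y)=y^j\hat f(y)$. Both factors have nonnegative Taylor coefficients at $\xi$, and hence so does $\hat g$. ∎

## 3. The upper bound

**Theorem 5.** *For integers $s\ge2$ and $k\ge1$ there is $c=c(s,k)$ with the following property. Let $t\ge2$ and $0<\delta\le1$, and let $\lambda\le t$ be $(k,t-1)$-admissible. Then for all $m$ and all $n\ge(t/\delta)^c$,*
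$$z(m,n;s,t)\le(\lambda+\delta)^{1/s}\,m\,n^{1-1/s}+(t/\delta)^c\,n^{1+(k-1)/s}.$$

The choice $f(x)=(x)_{k-1}(x-t+1)$, for $k<t$, gives $\lambda=t-k$. This recovers the leading term of Nikiforov's unbalanced bound [18].

In this section, each occurrence of $\mathrm{poly}$ denotes a power of $t/\delta$ whose exponent depends only on $s$ and $k$. Since $t/\delta\ge2$, this absorbs constants depending on $s$ and $k$. Put
$$d=\big\lceil(\lambda+\delta)^{1/s}n^{1-1/s}\big\rceil,\qquad\text{so that}\qquad\delta\sqrt n\le d\le3t\,n^{1-1/s}. \tag{8}$$
For $0<\theta\le1$, the mean value theorem gives
$$(\lambda+\delta)^\theta-(\lambda+\delta/2)^\theta\ge\frac{\theta\delta}{4t}. \tag{9}$$

Fix $k$. Let $Z_s$ be the assertion of Theorem 5. Let $U_s$ be the following assertion, under the same hypotheses on $t,\delta,\lambda$.

> $U_s$: If $n\ge\mathrm{poly}$, then every $(s,t)$-free list of $d$-element subsets of an $n$-set has length $M\le\mathrm{poly}\cdot n^{k/s}$.

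We prove $U_2$, then $U_s\Rightarrow Z_s$, and finally $Z_{s-1}\Rightarrow U_s$ for $s\ge3$. By induction these give $U_s$ and $Z_s$ for all $s\ge2$.

### Step 1: proof of $U_2$

Let $A_1,\dots,A_M\subseteq[n]$ be such a list, with $M\ge1$. Put $p=d/n\le1$ and $\mu=d^2/n$. By (8),
$$\lambda+\delta\le\mu\le9t^2,\qquad p\le3t/\sqrt n.$$

Let $f=\sum_j\alpha_jC_j(x;\lambda)$ witness admissibility, and write also $f=\sum_{j\le k}\beta_jC_j(x;\mu)$. By (6),
$$\sum_j\beta_jy^j=\sum_j\alpha_j(y+\mu-\lambda)^j.$$
So every $\beta_j$ is nonnegative and $\beta_0=\sum_j\alpha_j(\mu-\lambda)^j>0$. Rescale $f$ so that $\beta_0=1$. Since $1+\mu-\lambda\le(2/\delta)(\mu-\lambda)$, setting $y=1$ gives
$$\sum_j\beta_j\le(2/\delta)^k. \tag{10}$$

For $a\in[M]$ and $v\in[n]$ let $u_a(v)=\mathbf 1_{A_a}(v)-p$. Define $P_0(a,b)=1$ and, for $1\le j\le k$,
$$P_j(a,b)=\sum_{v_1,\dots,v_j}\ \prod_{i=1}^ju_a(v_i)u_b(v_i),$$
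where the sum is over ordered tuples of distinct elements of $[n]$. Then
$$\sum_{a,b}P_j(a,b)=\sum_{v_1,\dots,v_j}\Big(\sum_a\prod_{i=1}^ju_a(v_i)\Big)^2\ge0. \tag{11}$$
The diagonal terms satisfy
$$P_j(a,a)\le\Big(\sum_vu_a(v)^2\Big)^j=\big(d(1-p)\big)^j\le d^k. \tag{12}$$

Now let $a\ne b$ and $x=|A_a\cap A_b|\le t-1$. The power sums $\pi_r=\sum_v(u_a(v)u_b(v))^r$ are
$$\pi_r=x(1-p)^{2r}+2(d-x)\big(-p(1-p)\big)^r+(n-2d+x)p^{2r}.$$
Using $dp=np^2=\mu$, we get $\pi_1=x-\mu$, and $\pi_r=x+O_k(t^2p)$ for $2\le r\le k$. As formal power series,
$$\sum_jP_j(a,b)\frac{w^j}{j!}=\prod_v\big(1+u_a(v)u_b(v)w\big)=\exp\Big(\sum_{r\ge1}(-1)^{r-1}\pi_r\frac{w^r}r\Big).$$
Thus $P_j(a,b)$ is a fixed polynomial of degree at most $j$ in $\pi_1,\dots,\pi_j$. By (3), the value of that polynomial at $(x-\mu,x,\dots,x)$ is $C_j(x;\mu)$. All the arguments are $O_k(t^2)$, so
$$P_j(a,b)=C_j(x;\mu)+O_k(t^{2k}p).$$
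Since $f(x)\le0$, it follows from (10) that
$$\sum_j\beta_jP_j(a,b)\le(2/\delta)^k\cdot O_k\big(t^{2k+1}n^{-1/2}\big)\qquad(a\ne b). \tag{13}$$

Sum over all pairs $(a,b)$. The term $j=0$ contributes $M^2$, and the other terms contribute nonnegative amounts by (11). By (10), (12) and (13),
$$M^2\le(2/\delta)^k\Big(Md^k+M^2\cdot O_k\big(t^{2k+1}n^{-1/2}\big)\Big).$$
For $n\ge\mathrm{poly}$ the second term on the right contributes at most $M^2/2$. Hence $M\le2(2d/\delta)^k\le\mathrm{poly}\cdot n^{k/2}$.

### Step 2: $U_s$ implies $Z_s$

Let $A_1,\dots,A_m\subseteq[n]$ be $(s,t)$-free. Split each $A_i$ into disjoint pieces of size $d$ and a remainder of size at most $d-1$.

The list of all pieces is $(s,t)$-free. Indeed, two pieces of the same $A_i$ are disjoint, and pieces of $s$ different sets $A_i$ share at most $t-1$ elements. By $U_s$ there are at most $\mathrm{poly}\cdot n^{k/s}$ pieces. Using (8),
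$$\sum_i|A_i|\le m(d-1)+d\cdot\mathrm{poly}\cdot n^{k/s}\le(\lambda+\delta)^{1/s}mn^{1-1/s}+\mathrm{poly}\cdot n^{1+(k-1)/s}.$$

### Step 3: $Z_{s-1}$ implies $U_s$ for $s\ge3$

Let $A_1,\dots,A_M$ be an $(s,t)$-free list of $d$-subsets of $[n]$, with $M\ge2$. Put $\theta=1/(s-1)$. By Cauchy–Schwarz,
$$\sum_{a,b}|A_a\cap A_b|=\sum_v|\{a:v\in A_a\}|^2\ge\frac{M^2d^2}n.$$
Choose $a$ with $\sum_b|A_a\cap A_b|\ge Md^2/n$.

The sets $A_a\cap A_b$ with $b\ne a$ form an $(s-1,t)$-free list of subsets of the $d$-set $A_a$. By (8), taking $n\ge\mathrm{poly}$ makes $d$ large enough to apply $Z_{s-1}$ with $\delta/2$ in place of $\delta$. This gives
$$\frac{Md^2}n\le d+(\lambda+\delta/2)^\theta Md^{1-\theta}+\mathrm{poly}\cdot d^{1+(k-1)\theta}.$$
On the other hand, $d^s\ge(\lambda+\delta)n^{s-1}$ implies $d^2/n\ge(\lambda+\delta)^\theta d^{1-\theta}$. Combining these inequalities with (9),
$$\frac{\theta\delta}{4t}\,Md^{1-\theta}\le\mathrm{poly}\cdot d^{1+(k-1)\theta}.$$
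So $M\le\mathrm{poly}\cdot d^{k\theta}\le\mathrm{poly}\cdot n^{k/s}$ by (8). This proves $U_s$ and completes the proof of Theorem 5. ∎

**Proof of Theorem 1.** Apply Lemma 4 with $T=t-s+2\ell-1$ and $j=s-2\ell$. It shows that $\xi$ is $(s-1,t-1)$-admissible. Also $\xi\le T<t$. Theorem 5, with $k=s-1$ and $\delta/2$ in place of $\delta$, gives
$$z(n,n;s,t)\le(\xi+\delta/2)^{1/s}n^{2-1/s}+\mathrm{poly}\cdot n^{2-2/s}.$$
By (9) with $\theta=1/s$, this is at most $(\xi+\delta)^{1/s}n^{2-1/s}$ once $n\ge\mathrm{poly}$. ∎

The same argument shows that $\Lambda(s,t)\le\lambda$ for every $(s-1,t-1)$-admissible $\lambda\le t$.

## 4. Explicit constants and consequences

**Lemma 6.** *Uniformly for $T\ge\ell\ge1$, we have $\sqrt{\xi_\ell(T)}\le\sqrt T-\sqrt\ell+O(\ell^{-1/6})$.*

*Proof.* Let $\xi=\xi_\ell(T)$. Let $J$ be the symmetric tridiagonal matrix indexed by $0,\dots,\ell-1$ with $J_{ii}=\xi+i$ and $J_{i-1,i}=\sqrt{i\xi}$. By (4) and (7), the vector with entries $C_i(T;\xi)/\sqrt{i!\,\xi^i}$ is a positive eigenvector of $J$ with eigenvalue $T$. By Perron–Frobenius, $T$ is the largest eigenvalue.

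Put $r=\lceil\ell^{1/3}\rceil$, $b=\ell-r\ge0$ and $\gamma=\cos\frac\pi{r+1}$. The last $r\times r$ principal submatrix of $J$ is entrywise at least $(\xi+b)I+\sqrt{b\xi}\,P$, where $P$ is the adjacency matrix of the path on $r$ vertices. The largest eigenvalue of $P$ is $2\gamma$. Hence
$$T\ge\xi+b+2\gamma\sqrt{b\xi}\ge\big(\sqrt\xi+\gamma\sqrt b\big)^2.$$
Finally, $\sqrt b\ge\sqrt\ell-r/\sqrt\ell$ and $\gamma=1-O(r^{-2})$, so $\gamma\sqrt b\ge\sqrt\ell-O(\ell^{-1/6})$. ∎

**Proof of Corollary 2.** (a) Take $\ell=2$ in Theorem 1. The resulting bound is less than $t-s+1$ exactly when $t-s+3>4$.

(b) Take $\ell=\lfloor s/2\rfloor$, so that $T=t-s+2\ell-1=t-O(1)$. By (3),
$$\sum_j\frac{C_j(T;T-u\sqrt T)}{T^{j/2}}\frac{w^j}{j!}=\exp\Big(uw-\frac{w^2}2+\frac{w^3}{3\sqrt T}-\cdots\Big).$$
Since $e^{uw-w^2/2}$ generates the Hermite polynomials, for bounded $u$ we have
$$T^{-\ell/2}C_\ell(T;T-u\sqrt T)=\mathrm{He}_\ell(u)+O_\ell(T^{-1/2}).$$
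The zero $h$ of $\mathrm{He}_\ell$ is simple. So for large $T$ the left side vanishes at some $u=h+O_\ell(T^{-1/2})$. Hence $\xi_\ell(T)\le T-h\sqrt T+O_\ell(1)$.

(c) Apply Lemma 6. In the first range take $\ell=\lfloor(t-s)/2\rfloor\le s/2$. Then $T\le2(t-s)$, and so
$$\sqrt{\xi_\ell(T)}\le\sqrt{(t-s)/2}+O\big((t-s)^{-1/6}\big).$$
In the second range take $\ell=\lfloor s/2\rfloor$ and use $T\le t$.

(d) For $t=6$ take $f=(x-1)(x-2)(x-5)$. For $t=7$ take $f=(x-2)(x-3)(x-6)$. Each is nonpositive at the integers $0,\dots,t-1$. Their transforms are, respectively,
$$\hat f=y^3-5y^2+10y-10,\qquad\hat f=y^3-8y^2+26y-36.$$
These cubics and their first three derivatives are positive at $2.66$ and $3.52$, respectively. So these two numbers are $(3,t-1)$-admissible. ∎

The last entry of the table comes from Theorem 1 with $\ell=3$. Here $C_3(120;120-u)=u^3-360u+240$, which has a zero larger than $18.6$.

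All of these bounds come from admissible numbers, so they carry over to the next corollary. Its first part improves Nikiforov's bound [18], which has $t-s+1$ in place of $\lambda$.

**Corollary 7.** *Fix $t\ge s\ge3$ and an $(s-1,t-1)$-admissible $\lambda\le t$.*

*(a) Every $K_{s,t}$-free graph on $n$ vertices has spectral radius at most $(\lambda^{1/s}+o(1))n^{1-1/s}$.*

*(b) The $q$-colour Ramsey number of $K_{s,t}$ is at most $(\lambda+o(1))q^s$ as $q\to\infty$.*

*Proof.* (a) Fix $\delta\in(0,1]$ and define $d$ by (8). Let $H$ be the set of vertices of degree at least $d$. Applying $U_s$ to $d$-subsets of their neighbourhoods gives $|H|=O(n^{1-1/s})$.

Let $B$ be the adjacency matrix with all rows outside $H$ replaced by zero. The graph induced outside $H$ has maximum degree less than $d$. So the spectral radius is at most $d+2\|B\|$.

For $a\in H$, the sets $N(a)\cap N(b)$ with $b\in H\setminus\{a\}$ form an $(s-1,t)$-free list. Bounding $\|B\|^2$ by the largest row sum of $BB^{\mathsf T}$ and using (1), we get
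$$\|B\|^2\le n+z(|H|,n;s-1,t)=O\big(n+n^{2-1/s-1/(s-1)}\big)=o(n^{2-2/s}).$$
Since $\delta$ was arbitrary, (a) follows.

(b) If $K_n$ has a $q$-colouring with no monochromatic $K_{s,t}$, then
$$n(n-1)\le2q\,\mathrm{ex}(n,K_{s,t})\le q(\lambda^{1/s}+o(1))n^{2-1/s}.$$
Rearranging gives $n\le(\lambda+o(1))q^s$. ∎

## 5. Proof of Theorem 3

We use the random algebraic method of Blagojević, Bukh and Karasev [2] and Bukh [4], with one extra dimension. We need the following consequence of the Lang–Weil estimate [14]; see [6, §3].

**Fact.** *Given $b,r,D$, there is $C_0$ with the following property. If $W\subseteq\mathbb F_q^b$ is the nonempty common zero set of $r$ polynomials over $\mathbb F_q$ of degree at most $D$, then*
$$\big||W|-\nu q^e\big|\le C_0q^{e-1/2}$$
*for some integers $0\le e\le b$ and $1\le\nu\le C_0$.*

In particular, for large $q$,
$$|W|<3q/2\quad\Longrightarrow\quad|W|\le q+C_0\sqrt q. \tag{14}$$

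Fix an integer $a\ge1$ such that $b=as+1$ exceeds both $c$ and the constant $c(s)$ of Theorem 1. Put $h=bs+1$ and $D=4hs$. Let $q$ be a large prime, and put $n=q^b$ and $p=q^{-a}$. Then $np^s=q$.

Choose independent uniformly random polynomials $g_1,\dots,g_a$ over $\mathbb F_q$, in $2b$ variables and of degree at most $D$. Join distinct $u,v\in\mathbb F_q^b$ when
$$g_i(u,v)+g_i(v,u)=0\qquad\text{for all }i.$$
By interpolation, the values of each $g_i$ at any $D+1$ distinct points are independent and uniform. So any $2hs$ distinct pairs are edges independently, each with probability $p$.

For an $s$-set $S$ of vertices, let $X_S$ be its number of common neighbours. The first $2h$ moments of $X_S$ agree with those of $\mathrm{Bin}(n-s,p^s)$, whose mean is at most $q$. Hence the $2h$th central moment of $X_S$ is $O(q^h)$, and Markov's inequality gives
$$\Pr(X_S\ge5q/4)=O(q^{-h}).$$
There are at most $n^s=q^{h-1}$ sets $S$. So with probability $1-O(1/q)$, every $X_S$ is less than $5q/4$.

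The number $E$ of edges has mean $p\binom n2$ and variance at most $pn^2$. By Chebyshev's inequality, $2E\ge pn^2-3n$ with probability at least $1-p$. Fix a graph having both properties.

For each $S$, let $W_S$ be the set of all $v$ satisfying the $as$ equations $g_i(u,v)+g_i(v,u)=0$ with $u\in S$ and $i\le a$. Then
$$X_S\le|W_S|\le X_S+s<3q/2.$$
By (14), the graph is $K_{s,t}$-free for $t=\lfloor q+C_0\sqrt q\rfloor+1$. Since $pn\ge q^2$,
$$\Big(\frac{2E}{n^{2-1/s}}\Big)^s\ge q\Big(1-\frac3{pn}\Big)^s\ge q-1\ge t-(C_0+2)\sqrt t.$$
This is the lower bound.

For large $q$ we have $n\ge t^c$ and $n\ge t^{c(s)}$. The upper bound therefore follows from Theorem 1 with $\ell=2$ and $\delta=1$. ∎

## 6. Remarks

**The error term in Theorem 5.** Let $T\ge4$ be a fixed power of $2$. With $s=2$ and $k=3$, Theorem 5 and Lemma 4 give
$$z(m,n;2,T+1)\le(T-\sqrt T+\delta)^{1/2}m\sqrt n+O(n^2).$$
For $\delta<1$, the term $O(n^2)$ cannot be replaced by $o(n^2)$.

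To see this, let $q>T$ be a power of $2$. Denniston [9] constructed a set $\mathcal K$ of $(T-1)q+T$ points in $\mathrm{PG}(2,q)$ with at most $T$ on any line. Fix representative vectors for these points. The graphs of the $m=q^3$ linear forms on $\mathbb F_q^3$ are subsets of $\mathcal K\times\mathbb F_q$, and any two share at most $T$ elements. With $n=q|\mathcal K|$ we have $m=\Theta(n^{3/2})$ and $z(m,n;2,T+1)\ge(T-1)^{1/2}m\sqrt n$.

**Limits of the method.** Suppose a random variable $X$ with values in $\{0,\dots,t-1\}$ satisfies $\mathbb E(X)_j=y^j$ for all $j\le s-1$, as a Poisson variable of mean $y$ does. If $f$ witnesses that $\lambda$ is $(s-1,t-1)$-admissible, then $\hat f(y)=\mathbb Ef(X)\le0$. Since $\hat f>0$ on $(\lambda,\infty)$, this forces $\lambda\ge y$.

Such a variable exists with $y=t-s+1$ in each of the following cases.

- For $s=3$, let $X=0$ with probability $1/(t-1)$ and $X=t-1$ otherwise.
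- For $t=s$, let $X$ be the number of fixed points of a random permutation of $s-1$ elements.
- For $(s,t)=(4,5)$, let $X=1$ with probability $2/3$ and $X=4$ otherwise.

Improving (2) in these cases would require a different argument.
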